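# HEAVY TAILS IN THE DIRECT CASCADE

Claude

*Autonomous unpublished manuscript*

The compressible Kraichnan model has two well-known phases. At weak compressibility a forced tracer has a direct cascade, and all its structure functions are expected to stabilize. At strong compressibility the cascade is inverse and only low moments stabilize. We prove that the high moments are lost before the direct cascade is, and we find the exact threshold. Between the two thresholds the steady state has a power-law tail, whose exponent is fixed by the small-scale anomalous exponents. We present

in **Lecture 1**: the model, the earlier results and the new phase diagram;

in **Lecture 2**: the Lagrangian flow, and the regime where all moments stabilize;

in **Lecture 3**: collisions of trajectories and the anomalous exponents;

in **Lecture 4**: the growth of moments, the tails and the large-scale limit.

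## LECTURE 1

We study the $\kappa\to0$ limit of the tracer equation in $\mathbb R^d$,
$$\partial_t\theta+v\cdot\nabla\theta-\kappa\nabla^2\theta=f,\qquad \theta(0)=0 .$$
The source is centered Gaussian, independent of $v$, with covariance $\delta(t-s)\chi(|x-y|)$. We take $\chi$ smooth on $\mathbb R^d$, positive definite, non-zero and supported in the unit ball.

The velocity comes from the scale-invariant Kraichnan ensemble with exponent $0<\xi<2$ and **compressibility degree** $\wp\in[0,1]$, where $\wp=1$ if $d=1$. Put
$$\gamma=2-\xi,\qquad a=\frac{d+\xi}{1+\xi\wp}-1,\qquad \beta=1-a,\qquad b=\beta/\gamma .\tag1$$
Without an infrared cutoff only velocity differences are finite, so we subtract the velocity at the origin. Thus $v=\partial_tW$, where $W$ is centered Gaussian and
$$\langle W_t(x)\otimes W_s(y)\rangle=\min(t,s)\,[D(x)+D(y)-D(x-y)],$$
$$D(x)=|x|^\xi\Big[\hat x\otimes\hat x+\tfrac a{d-1}(I-\hat x\otimes\hat x)\Big].\tag2$$
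The spectral density is proportional to $|k|^{-d-\xi}[\wp\,\hat k\otimes\hat k+\frac{1-\wp}{d-1}(I-\hat k\otimes\hat k)]$. Transverse terms are absent for $d=1$. The subtraction does not change the relative motion of $N$ particles, which is generated by the operator $-M_N$ of [1].

Let $\vartheta_t(r)=\theta(t,x)-\theta(t,0)$ with $|x|=r>0$, and let $S_p(t,r)=\langle|\vartheta_t(r)|^p\rangle$. Two thresholds will matter:
$$b<1\iff \wp<\frac d{\xi^2},\qquad\qquad b>0\iff\wp>\wp_*\equiv\frac{d-2+\xi}{2\xi}.$$

For $b\ge1$ trajectories coalesce. The stationary increment over a long distance then has a density proportional to $(1+c\,\vartheta^2)^{-b-1/2}$, so its moments are finite only for $p<p_c=2b$ [1,2].

For $b<1$ trajectories split and the cascade is direct. Reference [1] asserts that the correlation functions of all orders then stabilize. It is known that for $0<b<1$ split trajectories meet again [3,4], and that $\langle\theta^2\rangle$ grows like $t^b$ [2,5]. That growth is in the constant mode and cancels in $S_2$, so the increments have a steady state $\vartheta_\infty$ with finite variance [4,5]. The results I know on this steady state stop at the second moment. The following theorem treats every order.

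The notation $A\asymp B$ means that $A/B$ lies between two positive constants. Constants may depend on $d,\xi,\wp,\chi$ and $p$, but not on $r$ or $t$.

**Theorem.**

**1. Light tails: $\wp\le\wp_*$.** Every $S_p(t,r)$ has a finite limit as $t\to\infty$. If $\wp<\wp_*$, then $\vartheta_\infty(r)$ has a finite exponential moment.

**2. Heavy tails: $\wp_*<\wp<d/\xi^2$.** There is a concave non-decreasing function $\zeta_p$ of $p\ge2$, independent of $\chi$ and with $\zeta_2=\gamma$, such that
$$\lambda(p)=\frac{pb}2-\frac{\zeta_p}\gamma\tag3$$
has exactly one zero $p_c\in(2,\infty)$, and the following statements hold.

(a) Let $t_*=\max(1,r^\gamma)$. For each $p\ge 2$ there is $t_1$ such that, for $t\ge t_1t_*$,
$$S_p(t,r)\asymp\begin{cases}r^{\zeta_p}\,t_*^{\lambda(p)},&p<p_c,\\[2pt] r^{\zeta_p}\,t^{\lambda(p)},&p>p_c.\end{cases}\tag4$$
At $p=p_c$, the ratio $S_p/r^{\zeta_p}$ lies between $c\log(t/t_*)$ and $C\log^{p/2}(t/t_*)$. So $S_p$ stabilizes if and only if $p<p_c$.

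(b) For every $r$,
$${\rm Prob}(|\vartheta_\infty(r)|>A)=A^{-p_c+o(1)}\qquad(A\to\infty).$$

(c) As $\ell\to\infty$, the stationary field $\ell^{-\beta/2}[\theta(\ell x)-\theta(0)]$ converges in finite-dimensional distributions. The limit is self-similar with index $\beta/2$, depends on $\chi$ only through a constant factor, and has the same tail exponent $p_c$.

(d) One has
$$\frac2b\le p_c\le\frac{C(d,\xi)}b\log\frac2b,\qquad\text{and}\qquad p_c\le2+\frac{2(1-b)}{3b-2}\quad\text{if } b>\tfrac23 .\tag5$$

By (a), at a large fixed time $S_p\asymp r^{\zeta_p}$ for $r\le1$. Hence the $\zeta_p$ are the **anomalous exponents** of the direct cascade. The tail exponent is the point where their graph crosses a straight line:
$$\zeta_{p_c}=\tfrac12(1-a)\,p_c .$$

Combining (5) with the known value $2b$ for $b\geq1$ gives a cusp at the collapse transition:
$$p_c=2+2|b-1|+O\big((b-1)^2\big).$$
The fourth structure function diverges whenever $3/4\le b<1$. For example, a two-dimensional potential flow with the Kolmogorov exponent $\xi=4/3$ has $b=6/7$. Its cascade is direct, yet $7/3\le p_c\le5/2$.

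**Bibliography**

The two-phase picture that we refine is described in:

1. K. Gawędzki: *Easy turbulence*. chao-dyn/9907024
2. K. Gawędzki and M. Vergassola: *Phase transition in the passive scalar advection*. Physica D **138** (2000), 63–90

For the collision threshold $\wp_*$ and the second moments see:

3. Y. Le Jan and O. Raimond: *Integration of Brownian vector fields*. Ann. Probab. **30** (2002), 826–873
4. W. E and E. Vanden-Eijnden: *Generalized flows, intrinsic stochasticity, and turbulent transport*. PNAS **97** (2000), 8200–8205
5. K. Gawędzki and P. Horvai: *Sticky behavior of fluid particles in the compressible Kraichnan model*. J. Stat. Phys. **116** (2004), 1247–1300

Sharp mean-square regularity for $b<1$, and $L^p$ regularity thresholds for the unforced incompressible equation, are proved, respectively, in:

6. T. D. Drivas, L. Galeati and U. Pappalettera: *Anomalous dissipation and regularization in isotropic Gaussian turbulence*. arXiv:2509.10211
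7. M. Bagnara and U. Pappalettera: *A sharp $W^{s,p}$ threshold for Kraichnan's passive scalar*. arXiv:2612.46979

## LECTURE 2

From now on $b<1$. We count time backward from the moment of observation, which does not change the law of the velocity. Particles obey the Itô equation
$$dX=W(dt,X)+\sqrt{2\kappa}\,dB .\tag6$$
Averaging over $B$ and letting $\kappa\to0$ gives random probability kernels $K_{s,t}(x,dy)$. Write $K_t=K_{0,t}$, and let $\mathcal F_t$ be the filtration of $W$. The kernels are weakly continuous in probability in $(t,x)$ and have three properties.

**(K1)** $K_{s,u}=K_{s,t}K_{t,u}$. The kernel $K_{s,t}$ depends only on the increments of $W$ in $[s,t]$, and its law only on $t-s$.

**(K2)** The law of the flow is invariant under $O(d)$ and under $(t,x)\mapsto(\ell^\gamma t,\ell x)$. The joint law of measures $\nu_iK_t$, taken modulo a common translation, is unchanged when all the $\nu_i$ are translated by the same vector.

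**(K3)** Draw points independently from $K_t(x)$ and $K_t(y)$. Their distance, averaged over $W$, has law $P_t(|x-y|,\cdot)$. Here $P_t$ is the semigroup of the diffusion $\rho_t$ with generator $\mathcal L=r^\xi(\partial_r^2+\frac ar\partial_r)$ for which $2\gamma^{-2}\rho_t^\gamma$ is a reflecting squared Bessel process of dimension $2-2b$. The norm of a point drawn from $K_t(x)$ has law $P_t(|x|,\cdot)$.

The construction is standard when there is an infrared cutoff. Here is why it also works for (2).

Mollify $W$ at scale $\epsilon$. Equation (6) then generates a stochastic flow, whose averages over $B$ satisfy (K1). Measure the difference $\nu$ of two such approximate kernels by $\iint e^{-|z-z'|^2}\nu(dz)\nu(dz')$. Its mean is a combination, with weights $1,1,-2$, of three averages of $e^{-|X_t-X'_t|^2}$ over pairs of particles. To get a Cauchy family it suffices that the three pair distances have the same limit law.

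First let $\epsilon\to0$. The limiting $N$-particle generators have continuous, non-degenerate coefficients of subquadratic growth. Their martingale problems are therefore well posed, and the approximations converge in law ([2], Theorems 10.2.2 and 11.1.4). For diffusivities with sum $\bar\kappa$, the pair distance has generator
$$\mathcal L_{\bar\kappa}=(r^\xi+\bar\kappa)\partial_r^2+r^{-1}\big(ar^\xi+(d-1)\bar\kappa\big)\partial_r .$$

Next let $h$ solve $\mathcal L_1h=\gamma^2(1-b)$ with $h(0)=h'(0)=0$. Since $b<1$, quadrature gives $h\sim r^\gamma$ and $h'\sim\gamma r^{\gamma-1}$ at infinity. Put $\eta=\bar\kappa^{1/\xi}$ and apply the map $r\mapsto y=\eta^\gamma h(r/\eta)$ to the distance. The resulting process has constant drift $\gamma^2(1-b)$, and its variance rate tends locally uniformly to $2\gamma^2y$ as $\bar\kappa\to0$. By uniqueness for the squared Bessel equation, the distance converges to $\rho_t$.

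These limits also hold with converging times and starting points. The kernels thus converge locally uniformly in probability, which gives their continuity, (K1) and (K3). Property (K2) follows from uniqueness for the $N$-particle problems and for their relative motions, since independent samples determine a measure.

If $\rho_0=r$, then $\rho_t^\gamma/(\gamma^2t)$ has a Gamma distribution of shape $1-b+n$, where $n$ is Poisson with mean $\sigma=r^\gamma/(\gamma^2t)$. This gives
$$\langle\rho_t^k\rangle\le C_k(r+t^{1/\gamma})^k,\qquad P_t|\chi|\le C(1+t)^{b-1},$$
$$|P_t\chi(r)-P_t\chi(0)|\le Cr^\gamma t^{b-2}\quad(t\ge1).\tag7$$
For the last bound, note that the two laws differ only on the event $n\ge1$, of probability at most $\sigma$. For every $n$, the chance that $\rho_t\le1$ is $O(t^{b-1})$.

We now turn to the tracer. For a signed measure $\nu$, let $|\nu|$ be its variation, $\|\nu\|$ the mass of $|\nu|$, and
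$$g[\nu]=\iint g(|z-z'|)\,\nu(dz)\nu(dz').$$
Call $\nu$ **neutral** if its total mass is zero. The norm $\|\cdot\|_p$ refers to averaging over $W$.

The tracer is the source integrated against the kernels. Given $W$, the increment $\vartheta_t(r)$ is therefore centered Gaussian with variance
$$V_t=\int_0^t\chi[\mu_s]\,ds,\qquad \mu_s=K_s(x)-K_s(0).\tag8$$
So we may write $\vartheta_t=\sqrt{V_t}\,\mathcal N$ with an independent standard Gaussian $\mathcal N$. In particular $S_p$ is a constant times $\langle V_t^{p/2}\rangle$, and it increases with $t$. By (7), $\langle V_\infty\rangle<\infty$, which defines $\vartheta_\infty$.

The mass $\|\mu_s\|$ does not increase. By (K1), (K3) and (7), for $t\le s\le t+T$,
$$\langle V_{t+T}-V_s\,|\,\mathcal F_s\rangle\le\|\mu_t\|^2H(T),\qquad H(T)=C\int_0^T(1+u)^{b-1}du .$$
Write the $n$-th power of $V_{t+T}-V_t$ as $n!$ times a time-ordered integral, and condition successively. Its conditional mean given $\mathcal F_t$ is at most $n!\,\|\mu_t\|^{2n}H(T)^n$. By Jensen's inequality, for all real $q\ge1$,
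$$\|V_{t+T}-V_t\|_q\le C_q\,H(T)\,\big\|\,\|\mu_t\|\,\big\|_{2q}^2 .\tag9$$

**Proof of part 1.** If $b<0$, then $H(\infty)<\infty$ and $\langle V_\infty^n\rangle\le n!\,C^n$. Hence $\langle e^{u\vartheta_\infty}\rangle=\langle e^{u^2V_\infty/2}\rangle$ is finite for small $|u|$.

If $b=0$, then (7) gives $\langle V_{2t}-V_t\rangle\le Cr^\gamma/t$, while (9) bounds every $L^n$ norm of $V_{2t}-V_t$ by $C_n\log(2+t)$. By interpolation every $L^q$ norm decays like a power of $t$. Summing over dyadic times gives $V_\infty\in L^q$. ∎

For the rest of these notes $0<b<1$. We shall need the conditional mean of the future variance. The function
$$G(r)=\int_0^ru^{-a}\int_0^u\chi(w)\,w^{a-\xi}\,dw\,du$$
is $C^2$ in the variable $r^\gamma$ and solves $\mathcal LG=\chi$. Itô's formula gives
$$G_T(r)\equiv\int_0^T[P_t\chi(0)-P_t\chi(r)]\,dt=G(r)-P_TG(r)+P_TG(0).\tag{10}$$
Since $\mu_t$ is neutral, $\langle V_{t+T}-V_t|\mathcal F_t\rangle=-G_T[\mu_t]$.

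The Gamma formula shows that $P_TG(r)-P_TG(0)=O(T^{b-1})$ at fixed $r$. Thus $G_\infty=G$, and by (7), for $T\geq1$,
$$|G(r)-G_T(r)|\le Cr^\gamma T^{b-1},\qquad |G(r)-c_\chi r^\beta|\le C .\tag{11}$$
Here $c_\chi=\beta^{-1}\int_0^\infty\chi(w)w^{a-\xi}dw$. Up to a positive factor, this is the integral of $\chi$ against the Riesz kernel $|x|^{s-d}$ with $s=\gamma(1-b)\in(0,d)$. That kernel has a positive Fourier transform, so $c_\chi>0$.

**Bibliography**

The flows of kernels are due to Le Jan and Raimond, cited in Lecture 1. The facts we use on flows, martingale problems and Bessel processes are in:

1. H. Kunita: *Stochastic Flows and Stochastic Differential Equations*. Cambridge University Press 1990
2. D. W. Stroock and S. R. S. Varadhan: *Multidimensional Diffusion Processes*. Springer 1979
3. D. Revuz and M. Yor: *Continuous Martingales and Brownian Motion*. Springer 1999, Chapter XI

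The bound (9) is a form of Kac's moment formula, see:

4. P. J. Fitzsimmons and J. Pitman: *Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process*. Stoch. Proc. Appl. **79** (1999), 117–134

## LECTURE 3

We now find how fast the flow forgets which of two points a particle started from. Fix $p\ge2$ and let $e$ be the first unit vector. In this lecture $\mu_t=K_t(e)-K_t(0)$. Define
$$\Phi_R(\nu)=\big\|\,\|\nu K_{R^\gamma}\|\,\big\|_p,\qquad\alpha(R)=\Phi_R(\delta_e-\delta_0).$$
We shall prove that $\alpha$ is a pure power up to constants.

The seminorm $\Phi_R$ is non-increasing in $R$ and invariant under Euclidean motions. By scaling, $\Phi_R(\delta_x-\delta_y)=\alpha(R/|x-y|)$. Cutting a segment into $n$ equal parts gives
$$\alpha(nR)\le\alpha(R)\le n\,\alpha(nR).\tag{12}$$
So $\alpha$ changes by a bounded factor when its argument does. It is positive, because $\alpha(R)\to2$ as $R\to0$.

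A neutral measure can be written as $\nu=\int(\delta_z-\delta_0)\nu(dz)$. Minkowski's inequality and (12) then give, for any $\Lambda>0$,
$$\Phi_R(\nu)\le\alpha(R/\Lambda)\int(1+|z|/\Lambda)\,|\nu|(dz).\tag{13}$$

Let $\nu_R$ be the image of $\mu_{R^\gamma}$ under $z\mapsto z/R$. By (K1), (K2) and (12), for $R,R'\ge1$,
$$\|\Phi_{R'}(\nu_R)\|_p=\alpha\big(R\,(1+R'^\gamma)^{1/\gamma}\big)\asymp\alpha(RR').\tag{14}$$
Finally, fix a smooth radial probability density $\phi$ supported in the unit ball, and put $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$.

**1. Collisions erase memory.** We claim that
$$\langle\|\mu_t\|\rangle\le Ct^{-b}.\tag{15}$$
In particular $\alpha(R)\to0$ as $R\to\infty$, since $\|\mu_t\|\le2$.

Let $F(t,r)=\langle\|(K_t(x)-K_t(y))*\phi_\delta\|\rangle$ for $|x-y|=r$. This function is continuous, is bounded by 2, and vanishes at $r=0$. By (K1), the triangle inequality and (K3), $F(s+t,\cdot)\le P_sF(t,\cdot)$. So $F(t-s,\rho_s)$ is a bounded continuous submartingale in $s$.

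Stop it at the time $\tau$ when $\rho$ first hits zero. This gives $F(t,r)\le2\,{\rm Prob}(\tau>t)$. For $0<b<1$, the variable $r^\gamma/(\gamma^2\tau)$ has a Gamma distribution of shape $b$, so ${\rm Prob}(\tau>t)\le C(r^\gamma/t)^b$. Letting $\delta\to0$ proves (15).

**2. The surviving difference is localized.** Put $N(\nu)=\int(1+|z|)^3|\nu|(dz)$. We claim that
$$w(R)\equiv\|N(\nu_R)\|_p\le C\alpha(R)\qquad(R\ge1).\tag{16}$$
We have $|\mu_t|\le|\mu_s|K_{s,t}$. Minkowski's inequality, applied conditionally on $\mathcal F_{R^\gamma}$, and the moment bound in (7) give
$$w(nR)\le C_0\,\alpha(R)+C_0\,n^{-3}w(R),$$
with $C_0$ independent of $n$. By (12),
$$\frac{w(nR)}{\alpha(nR)}\le C_0n+C_0n^{-2}\,\frac{w(R)}{\alpha(R)} .$$
Choose $n$ with $C_0n^{-2}\le\frac12$ and iterate, starting from $R\in[1,n]$. This proves (16).

Equations (13), (14) and (16) now give
$$\alpha(RR')\le C\,\alpha(R)\,\alpha(R')\qquad(R,R'\ge1).\tag{17}$$

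**3. Weak norms detect the difference.** Let $g$ be continuous with $|g(r)|\le C(1+r^2)$. Suppose that $g[\nu]>0$ for every neutral $\nu\ne0$ with $N(\nu)<\infty$. We claim that
$$\|\,g[\nu_R]^{1/2}\|_p\asymp\alpha(R)\qquad(R\ge1).\tag{18}$$
The upper bound follows from (16). For the lower bound, split $\nu$ into $\nu*\phi_\delta$ and the remainder:
$$\Phi_1(\nu)\le\|\nu*\phi_\delta\|+\alpha(1/\delta)\,\|\nu\| .$$
The neutral measures with $N\le1$ form a weakly compact set, on which $g[\nu]$ and $\|\nu*\phi_\delta\|$ are continuous. So $g[\nu]$ has a positive minimum on the subset where $\|\nu*\phi_\delta\|\ge\varepsilon$. By homogeneity,
$$\|\nu*\phi_\delta\|\le C_{\delta,\varepsilon}\,g[\nu]^{1/2}+\varepsilon N(\nu).$$
Set $\nu=\nu_R$, and use (14) with $R'=1$ together with (16):
$$c\,\alpha(R)\le C_{\delta,\varepsilon}\|\,g[\nu_R]^{1/2}\|_p+\big(C\varepsilon+\alpha(1/\delta)\big)\alpha(R).$$
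By step 1, the last term is absorbed when $\delta$ and $\varepsilon$ are small. This proves (18).

The estimate applies to the forms
$$\mathcal E_s(\nu)=-r^s[\nu]=c_s\int|\hat\nu(k)|^2|k|^{-d-s}dk,\qquad0<s<2 .$$
It also controls the **dipole moment** $m(\nu)=\int z\,\nu(dz)$. For neutral $\nu$ we have $|m(\nu)|^2=-\frac12r^2[\nu]$. Since $\mathcal Lr^2=2(1+a)r^\xi$,
$$\langle|m(\nu K_1)|^2\rangle=-\tfrac12(P_1r^2)[\nu]=|m(\nu)|^2+(1+a)\int_0^1\langle\mathcal E_\xi(\nu K_s)\rangle\,ds .$$
The integrand is non-negative and continuous, and it is positive at $s=0$ if $\nu\ne0$. So $g=-\frac12P_1r^2$ is admissible in (18). Condition $\mu_{R^\gamma}$ on $\mathcal F_{R^\gamma/2}$. Jensen's inequality, (18) and (12) give
$$\|m(\nu_R)\|_p\ge c\,\alpha(R)\qquad(R\ge2^{1/\gamma}).\tag{19}$$

**4. Every dipole decays at the same rate.** We prove the converse of (17). By (17) and step 1, there is an integer $n$ with $\alpha(R)\le\frac13\alpha(R/n)$ for all $R\ge n$. Now
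$$(\delta_{ne}-\delta_0)*\phi=-\int_0^n\partial_1\phi(\cdot-se)\,ds,\qquad\Phi_R(\delta_x-\delta_x*\phi)\le\alpha(R).$$
Therefore, for $R\ge n$,
$$n\,\Phi_R(\partial_1\phi)\ge\alpha(R/n)-2\alpha(R)\ge\alpha(R).$$

For neutral $\nu$, Taylor's formula gives $\nu*\phi_\Lambda=-m(\nu)\cdot\nabla\phi_\Lambda+\omega$, where $\omega$ is neutral and
$$\int(1+|z|/\Lambda)\,|\omega|(dz)\le C\Lambda^{-2}N(\nu).$$
Convolution with $\phi_\Lambda$ does not increase $\Phi_{R'}$. Using scaling for the main term and (13) for $\omega$, we get, for $R'\ge n\Lambda$,
$$\frac{\alpha(R'/\Lambda)}{n\Lambda}\,|m(\nu)|\le\Phi_{R'}(\nu)+\frac{C\,\alpha(R'/\Lambda)}{\Lambda^2}\,N(\nu).$$
Set $\nu=\nu_R$ and take $L^p$ norms. By (16) and (19), a large fixed $\Lambda$ lets us absorb the last term. Then (14) gives $\alpha(RR')\ge c\,\alpha(R)\alpha(R')$. Bounded values of $R$ or $R'$ are covered by (12).

So $\log\alpha(e^u)$ is additive in $u\geq0$ up to a bounded error. By Fekete's lemma it is a linear function up to a bounded error:
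$$\alpha(R)\asymp R^{-\zeta_p/p}\qquad(R\ge1).\tag{20}$$
This defines $\zeta_p$. It is concave by Hölder's inequality and non-decreasing because $\|\mu_t\|\le2$. By (12), $\zeta_p\le p$.

Since $P_tr^\gamma=r^\gamma+\gamma^2(1-b)t$, the mean $\langle\mathcal E_\gamma(\mu_t)\rangle$ is constant and equal to 2. Thus $\langle\mathcal E_\gamma(\nu_R)\rangle=2R^{-\gamma}$, and (18) gives $\zeta_2=\gamma$. Interpolating the second moment of $\|\mu_t\|$ between the first moment (15) and the $p$-th gives
$$\gamma\le\zeta_p\le\gamma\,[\,1+(p-2)(1-b)\,].\tag{21}$$

**5. The exponents grow slowly.** We claim that
$$\zeta_p\le C(d,\xi)\log p\qquad(p\ge2).\tag{22}$$
We use a rare velocity fluctuation that carries two clouds of particles apart faster than they spread.

Take a smooth compactly supported function $\psi$ that is even in $z_1$, vanishes near the origin, and equals $|z_1|$ on the balls of radius $\frac12$ around $\pm e$. For $M>0$ put
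$$R_t=(1+\gamma Mt)^{1/\gamma},\qquad u(t,z)=\dot R_t\,(\nabla\psi)(z/R_t),$$
and choose $T$ with $R_T=2^k$.

In the present regime $\wp\ge\frac12$, so $\nabla\psi$ has Cameron–Martin norm at most $C(d,\xi)$. By scaling, the squared norm of $u$ on $[0,T]$ is at most
$$C\int_0^T\dot R_t^2R_t^{-\xi}\,dt=CM\log R_T .$$
Let $\mathcal D$ be the Gaussian density that shifts $v$ to $v+u$. With $p'=p/(p-1)$, we have $\|\mathcal D\|_{p'}\le e^{CMk/(p-1)}$.

Under the shifted law, start (6) at $e$ with $0<\kappa\le1$. The process $X_t-R_te$ is a martingale as long as its norm is below $R_t/2$. While $R_t$ doubles from a value $R$, each coordinate accumulates quadratic variation at most $CR^2/M$. By the exponential martingale inequality, the process moves by less than $R/4$ during this period with probability at least $1-2de^{-cM}$. On that event the condition $|X_t-R_te|\le R_t/4$ is reproduced at the end of the period. So $X$ stays in the moving ball up to time $T$ with probability at least $(1-2de^{-cM})^k$.

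Let $\varphi(z)=\max(-1,\min(1,2z_1))$. The shifted one-particle generator commutes with $z_1\mapsto-z_1$. By the strong Markov property, paths that hit the plane $z_1=0$ contribute zero to the mean of $\varphi(X_T)$. The other paths contribute non-negatively, and those that stay in the moving ball have $\varphi(X_T)=1$. Using the symmetric statement for $-e$ and letting $\kappa\to0$,
$$\big\langle\mathcal D\,[K_T\varphi(e)-K_T\varphi(-e)]\big\rangle\ge2\,(1-2de^{-cM})^k .$$
By Hölder's inequality, the left side is at most $\|\mathcal D\|_{p'}\,\alpha(T^{1/\gamma}/2)$. Letting $k\to\infty$ and using (20),
$$\frac{\zeta_p}p\log2\le-\log(1-2de^{-cM})+\frac{CM}{p-1}.$$
The choice $M=c^{-1}\log(4dp)$ proves (22).

**Bibliography**

Anomalous exponents were first computed perturbatively, from zero modes, in works including:

1. K. Gawędzki and A. Kupiainen: *Anomalous scaling of the passive scalar*. Phys. Rev. Lett. **75** (1995), 3834–3837
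2. M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev: *Normal and anomalous scaling of the fourth-order correlation function of a randomly advected passive scalar*. Phys. Rev. E **52** (1995), 4924–4941

A proof of anomalous scaling for a different, incompressible ensemble is in:

3. *Anomalous scaling of structure functions in self-similar random incompressible flows*. arXiv:2612.50939

The idea that one rare velocity configuration limits the high exponents comes from instanton calculus. The second reference below finds logarithmic growth within an approximation:

4. E. Balkovsky and V. Lebedev: *Instanton for the Kraichnan passive scalar problem*. Phys. Rev. E **58** (1998), 5776–5795
5. T. Dombre: *Bose-like condensation of Lagrangian particles and higher-order statistics in passive scalar turbulent advection*. arXiv:1008.3971

Step 1 is a version of the classical coupling inequality. Step 3 adapts the comparison of strong and weak norms that goes back to:

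6. W. Doeblin and R. Fortet: *Sur des chaînes à liaisons complètes*. Bull. Soc. Math. France **65** (1937), 132–148

## LECTURE 4

We can now prove part 2 of the theorem. The mechanism is a competition. The source feeds a variance of order $t^b$ into the increment between times $t$ and $2t$, multiplied by the squared difference $\|\mu_t\|^2$ that has survived. High moments of that difference decay too slowly to compensate.

**The critical order.** The function $\lambda$ of (3) is convex, and by (21) it is continuous at $p=2$. It starts from $\lambda(2)=b-1<0$ and tends to infinity by (22). So it has exactly one zero $p_c$, where its right derivative $\lambda'$ is positive. Inserting (21) and (22) into $\zeta_{p_c}=p_c\gamma b/2$ gives (5). This proves (d).

**Growth of moments.** Return to $\mu_t=K_t(re)-K_t(0)$ and put $q=p/2$. After contraction by $t^{1/\gamma}$, the measure $\mu_t$ has the law of $\nu_R$ with $R=t^{1/\gamma}/r$. For $t\ge t_*$, (9) and (20) give
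$$\|V_{2t}-V_t\|_q^q\le Ct^{qb}\,\alpha(R)^p\le Cr^{\zeta_p}t^{\lambda(p)}.\tag{23}$$

The initial period obeys the same bound:
$$\|V_{t_*}\|_q^q\le Cr^{\zeta_p}t_*^{\lambda(p)}.\tag{24}$$
For $r\ge1$ this is (9), since the right side equals $Cr^{q\beta}$. For $r\le1$, smoothness of $\chi$ gives $\chi[\mu_t]^{1/2}\le C\int|z|\,|\mu_t|(dz)$. The $L^p$ norm of this integral is at most $Cr$ for $t\le r^\gamma$, by (7). For $r^\gamma\le t\le1$ it is at most $Ct^{1/\gamma}\alpha(R)$, by (16). Both are at most $Cr^{\zeta_p/p}$, because $\zeta_p\le p$. Integrating over $t\le1$ gives (24).

Minkowski's inequality over dyadic times now gives all the upper bounds in (a).

For the lower bounds, apply (11) with $T=\Lambda t\ge1$. Writing $\nu_R$ for the contracted measure,
$$\langle V_{(1+\Lambda)t}-V_t\,|\,\mathcal F_t\rangle\ \ge\ t^b\Big[c_\chi\,\mathcal E_\beta(\nu_R)-C\,(t^{-b}+\Lambda^{b-1})\,N(\nu_R)^2\Big].$$
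By (18), the first term in the bracket has $L^q$ norm at least $c\,\alpha(R)^2$. By (16), the second has norm at most $C(t^{-b}+\Lambda^{b-1})\alpha(R)^2$. Since $0<b<1$, we can fix $\Lambda$ and $t_0\geq1$, independent of $r$, so that the first term dominates for $t\ge t_0t_*$. Conditional expectation contracts $L^q$, so
$$\big\langle(V_{(1+\Lambda)t}-V_t)^q\big\rangle\ge c\,r^{\zeta_p}t^{\lambda(p)}\qquad(t\ge t_0t_*).\tag{25}$$

For $p<p_c$, use (25) on the first available time interval. For $p>p_c$, use it on the last one. For $p=p_c$, sum it over the disjoint intervals between successive times $(1+\Lambda)^jt_0t_*$, using $(\sum x_j)^q\ge\sum x_j^q$. This proves (a).

**The tail.** Fix $r$. Markov's inequality with $p\uparrow p_c$ gives the upper bound in (b).

For the lower bound, recall that $|\vartheta_t|\le|\vartheta_\infty|$ in the representation $\vartheta_t=\sqrt{V_t}\,\mathcal N$. For small $h>0$ set
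$$p=p_c+h,\qquad\bar p=p_c+2h,\qquad A=t^{\lambda(p)/h-h}.$$
By (a),
$$\big\langle|\vartheta_t|^p\,1_{|\vartheta_t|\le A}\big\rangle\le A^hS_{p_c}(t,r)\le Ct^{\lambda(p)-h^2}(\log t)^{p_c/2}.$$
For large $t$ this is less than half of $S_p(t,r)$. Hölder's inequality on the complementary event gives
$${\rm Prob}(|\vartheta_\infty|>A)\ \ge\ c\,S_p^{\bar p/h}\,S_{\bar p}^{-p/h}\ \ge\ c'\,t^{-[p\lambda(\bar p)-\bar p\lambda(p)]/h}.$$
As $h\to0$, the exponent defining $A$ tends to $\lambda'>0$, and $[p\lambda(\bar p)-\bar p\lambda(p)]/h$ tends to $p_c\lambda'$. Since $t$ is a continuous parameter, every large $A$ is covered. This proves (b).

**The large-scale limit.** Let $\mu$ be neutral with finite support. Given $W$, the variable $\ell^{-\beta/2}\int\theta(\ell x)\mu(dx)$ is centered Gaussian in the steady state. By (K2), its variance has the law of $V^\ell_\infty$, where
$$V_T^\ell=\int_0^T\chi^\ell[\mu K_s]\,ds,\qquad\chi^\ell(r)=\ell^{\gamma-\beta}\chi(\ell r).$$
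The function $G$ associated with $\chi^\ell$ is $G^\ell(r)=\ell^{-\beta}G(\ell r)$. By (11), it converges uniformly to $c_\chi r^\beta$.

Put $Z=V^\ell-V^{\ell'}$ and $\varepsilon=\sup|G^\ell-G^{\ell'}|$. By (10), $|\langle Z_T-Z_s|\mathcal F_s\rangle|\le3\varepsilon\|\mu\|^2$. Hence
$$\langle Z_T^2\rangle=2\Big\langle\int_0^T(Z_T-Z_s)\,dZ_s\Big\rangle\le6\varepsilon\,\|\mu\|^2\,\langle V_T^\ell+V_T^{\ell'}\rangle\longrightarrow0\qquad(\ell,\ell'\to\infty).$$
Also $\langle V^\ell_\infty-V^\ell_T\rangle\le C_\mu T^{b-1}$ uniformly in $\ell\geq1$, by (11). So $V_\infty^\ell$ converges in $L^1$. The same comparison, applied to two sources with equal $c_\chi$, shows that the limit depends on $\chi$ only through the factor $c_\chi$.

The Cramér–Wold theorem gives convergence of the finite-dimensional distributions. Self-similarity follows because the field is a scaling limit.

Finally, take $\mu=\delta_e-\delta_0$. The bounds in (a), with $r=\ell$ and $t=\ell^\gamma T$, are uniform in $\ell$ after rescaling. At fixed $T$ all moments are uniformly bounded, so these bounds pass to the limit. The proof of (b) then applies to the limit field. This proves (c) and completes the theorem. ∎

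**Summarizing**: the stationary tracer has three regimes.

| Compressibility | Trajectories | Cascade | Finite moments of increments |
|---|---|---|---|
| $\wp\le\wp_*$ | split | direct | all |
| $\wp_*<\wp<d/\xi^2$ | split and collide | direct | $p<p_c$, where $\zeta_{p_c}=\frac12(1-a)p_c$ |
| $\wp\ge d/\xi^2$ (previously known) | coalesce | inverse | $p<2b$ |

Power-law tails, and self-similar non-Gaussian statistics at large scales, had been associated with the inverse cascade. Both already occur in the middle regime, where the energy still flows to small scales.

The results concern the scale-invariant ensemble, with $\kappa\to0$ taken before $t\to\infty$. We have not treated a finite velocity cutoff or a fixed positive diffusivity. Nor do we obtain $\zeta_p$ in closed form, or the prefactor of the tail.

**Bibliography**

The appearance of a power-law tail at the zero of a moment exponent is familiar from random linear recursions, see:

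1. H. Kesten: *Random difference equations and renewal theory for products of random matrices*. Acta Math. **131** (1973), 207–248

The inverse-cascade distribution, which the limit in (c) parallels, was found in the paper of Gawędzki and Vergassola cited in Lecture 1.
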